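\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Necessary and sufficient conditions in the central limit theorem for quadratic forms of discretely sampled continuous-time moving averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

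\begin{document}
\maketitle

\begin{abstract}
We consider Toeplitz quadratic forms of a L\'evy-driven moving average observed on a grid. For an arbitrary square integrable kernel and a non-negative generating function, we show that the central limit theorem holds if and only if two conditions are met. The product of the local averages of the spectral density and of the generating function must converge in $L^2$, and, if the noise has jumps, a condition of Lindeberg type must hold. The conditions remain sufficient for generating functions of variable sign. They contain those of Nielsen and Pedersen and cover the whole long-memory range. We also determine the spectral densities for which a finite asymptotic variance always suffices.
\\ \\
\footnotesize \textit{AMS 2020 subject classifications:} 60F05; 60G10; 60G51; 47B35
\\
\textit{Keywords:} Limit theorems; L\'evy processes; Moving averages; Quadratic forms; Toeplitz matrices
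\end{abstract}

\section{Introduction}\label{intro}
Let $(Y_t)_{t\in\Z}$ be a centered stationary sequence. Many estimators of its parameters, Whittle's among them, are zeros of a score whose random part is a Toeplitz quadratic form
\begin{align}\label{Qn}
Q_n=\sum_{t,s=1}^n b(t-s)Y_tY_s,\qquad b(t)=\int_\T e^{it\lambda}g(\lambda)\,m(d\lambda).
\end{align}
Here $m$ is normalized Lebesgue measure on the circle $\T=[-\pi,\pi)$, and the generating function $g$ is real, even and integrable. Asymptotic normality of such an estimator rests on a central limit theorem for
\[
Z_n=(Q_n-\E Q_n)/\sqrt n .
\]

For Gaussian sequences with spectral density $f$, Avram \cite{Avram} proved this when $f\in L^p$, $g\in L^q$ and $1/p+1/q\le 1/2$. Fox and Taqqu \cite{FT} did so under power bounds on $f$ and $|g|$, and Ginovyan and Sahakyan \cite{GS05} treated the critical powers. Giraitis and Surgailis \cite{GS90} allowed linear sequences. They reduced the problem to the asymptotics of a trace, condition (T) below, which they verified when $f,g,fg\in L^2$ and $\mu\mapsto\int f(\lambda)^2g(\lambda-\mu)^2\,d\lambda$ is continuous at zero. Solev and Gerville-R\'eache \cite{SG} obtained a further sufficient condition by operator methods. Finiteness of the formal limit variance is not enough \cite{GS05}. See \cite{GT} for a survey and \cite{BBE} for recent rates of convergence. The explicit conditions in this literature are sufficient ones.

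We study $Y_t=X_{t\Delta}$, where $\Delta>0$ and
\[
X_t=\int_\R\varphi(t-s)\,dL_s,\qquad \varphi\in L^2(\R).
\]
The two-sided L\'evy process $L$ has $\E L_1=0$, $\sigma^2=\E L_1^2>0$ and $\E L_1^4<\infty$. Its fourth cumulant $\kappa_4\ge0$ vanishes exactly when $L$ is a Brownian motion. Cohen and Lindner \cite{CL} considered sample autocovariances in this model, and Bai, Ginovyan and Taqqu \cite{BGT} considered quadratic forms of a continuous record. The work closest to ours is that of Nielsen and Pedersen \cite{NP}. They prove a central limit theorem for $Z_n$ under summability conditions on $|b|$ and $|\varphi|$. Such conditions cannot use zeros of $g$, and for fractional noise they require a memory parameter below $1/4$.

To state our result, put
\[
\Phi(u,\lambda)=\sum_{s\in\Z}\varphi(u+s\Delta)e^{-is\lambda},\quad f_u=|\Phi(u,\cdot)|^2,\quad f=\int_0^\Delta f_u\,du,\quad G(u)=\int_\T gf_u\,dm,
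\]
where the series converges in $L^2$. Then $\sigma^2f$ is the spectral density of $(X_{t\Delta})_{t\in\Z}$ with respect to $m$. In this notation the limit variance of \cite{NP} is
\[
\eta^2=\kappa_4\int_0^\Delta G(u)^2\,du+2\sigma^4\int_\T f^2g^2\,dm .
\]
We set $\eta^2=\infty$ if $fg\notin L^2$, and the first term is zero if $\kappa_4=0$. We say that \emph{the CLT holds} if $\eta^2<\infty$ and $Z_n$ converges in distribution to $N(0,\eta^2)$. Finally, let
\[
A_\delta h(\lambda)=\frac1{2\delta}\int_{\lambda-\delta}^{\lambda+\delta}h(\mu)\,d\mu,\qquad
D_n(x)=\sum_{t,s=1}^nb(t-s)\varphi(t\Delta-x)\varphi(s\Delta-x).
\]

\begin{theorem}\label{main}
Consider the following statements:
\begin{enumerate}
\item[\rm(A)] The product $A_\delta f\cdot A_\delta|g|$ converges in $L^2(\T)$ as $\delta\downarrow0$.
\item[\rm(B)] Either $\kappa_4=0$, or
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\int_{\{|D_n|>M\}}\min\Big\{\frac{D_n(x)^2}{n},\frac{|D_n(x)|}{\sqrt n}\Big\}\,dx=0 .
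\]
\end{enumerate}
If {\rm(A)} and {\rm(B)} hold, then the CLT holds. If $g\ge0$, then the CLT holds if and only if {\rm(A)} and {\rm(B)} hold.
\end{theorem}

To our knowledge the characterization by (A) is new even for Gaussian sequences. It shows that every sufficient condition which involves $g$ only through $|g|$ implies (A). This applies to the integrability, power and continuity conditions quoted above. For $g\ge0$ it also shows that the CLT holds either for all non-Gaussian $L$ or for none.

For $g$ of variable sign, Theorem~\ref{signed} gives a necessary and sufficient condition when $L$ is Gaussian or the kernel satisfies a domination condition. When $g$ changes sign, $L$ has jumps and the kernel is not dominated, we prove sufficiency only. The next result gives conditions that are easy to check.

\begin{theorem}\label{explicit}
The CLT holds under either of the following assumptions:
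\begin{enumerate}[\rm(i)]
\item For some $\beta\in[1,2]$ we have $b\in\ell^\beta$ and
\[
\int_0^\Delta\Big(\|\varphi(u+\cdot\,\Delta)\|_{\ell^\alpha}^2+\|\varphi(u+\cdot\,\Delta)\|_{\ell^\rho}^4\Big)\,du<\infty,
\]
where $2/\alpha+1/\beta=5/2$ and $2/\rho+1/\beta=2$.
\item For some $d\in(0,1/2)$ we have $\int_\T g(\lambda)^2|\lambda|^{-4d}\,d\lambda<\infty$ and, for all $t\in\R$,
\[
|\varphi(t)|\le C(1+|t|)^{d-1},\qquad |\varphi(t+\Delta)-\varphi(t)|\le C(1+|t|)^{d-2}.
\]
\end{enumerate}
\end{theorem}

Since $\alpha<\rho$, statement (i) contains \cite[Theorem~1.1]{NP}, which requires the fourth power of the $\ell^\alpha$ norm to be integrable. Statement (ii) covers the whole long-memory range, and its condition on $g$ is necessary for fractional noise (Example~\ref{fractional}).

The approximation by finitely dependent sequences that we use goes back to \cite{GS90} and also underlies \cite{CL,NP}. Diagonal terms of double L\'evy integrals appear in \cite{BGT,NP}. The main new ingredients are a two-sided estimate of the trace by local averages and a lemma that extracts moment bounds from weak convergence of non-negative quadratic forms.

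Section~\ref{prel} collects facts on Toeplitz matrices and L\'evy integrals. Section~\ref{results} contains the results from which Theorems~\ref{main} and \ref{explicit} are deduced, together with examples. All proofs are in Section~\ref{proofs}.

\section{Preliminaries}\label{prel}
Replacing $L$ and $\varphi$ by $L_{\Delta\cdot}$ and $\varphi(\Delta\,\cdot)$, we assume from now on that $\Delta=1$. Norms on $\T$ refer to $m$. The function $G$ has period one, and its norms are taken over $[0,1]$.

We write $\|\cdot\|_{S_p}$, $0<p\le\infty$, for the Schatten (quasi-)norms. They satisfy H\"older's inequality, and $\|\cdot\|_{S_p}^p$ is subadditive for $p\le1$ \cite{McC}. For $h\in L^1(\T)$ let $T_n(h)=[\int e^{i(t-s)\lambda}h\,dm]_{t,s=1}^n$. This matrix is non-negative definite if $h\ge0$. By \cite{Avram}, $\|T_n(h)\|_{S_p}\le n^{1/p}\|h\|_p$ for $p\ge1$, and
\begin{align}\label{avram}
\frac1n\tr\prod_{j=1}^4T_n(h_j)\to\int_\T\prod_{j=1}^4h_j\,dm\qquad\text{if } h_1\in L^1,\ h_2,h_3,h_4\in L^\infty .
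\end{align}
We put
\[
V_n=V_n(f,g)=\tr\big[(T_n(f)T_n(g))^2\big].
\]

Let $\nu$ be the L\'evy measure of $L$, so that $\kappa_4=\int z^4\,\nu(dz)$, and let $\sigma_\nu^2=\int z^2\,\nu(dz)$. For $h\in L^1(\R)$ define
\[
J(h)=\sum_{x}h(x)(L_x-L_{x-})^2-\sigma_\nu^2\int_\R h(x)\,dx .
\]
Then $\E|J(h)|\le2\sigma^2\|h\|_1$ and $\E J(h)^2=\kappa_4\|h\|_2^2$. So $J$ extends to $L^1+L^2$, and $\E|J(h)|\le C\|h\|_*$, where $\|h\|_*=\inf\{\|h_1\|_1+\|h_2\|_2:h=h_1+h_2\}$. With $\psi(y)=\min\{y^2,|y|\}$ and $\Psi(h)=\int\psi(h(x))\,dx$ we have
\begin{align}\label{orlicz}
\|h\|_*\le\Psi(h)+\Psi(h)^{1/2},\qquad \Psi(h)\le4(\|h\|_*+\|h\|_*^2).
\end{align}

Let $\mathcal K$ be the set of kernels $K(x,y)=v(x)^TBv(y)$, where $v\in L^2(\R;\R^k)$ for some $k$ and $B$ is a real symmetric matrix. We identify $K$ with its integral operator. The diagonal $D_K=v^TBv$ is determined almost everywhere by $K$, and the spectral decomposition of $K$ gives $\|D_K\|_1\le\|K\|_{S_1}$. Put $\xi=\int v\,dL$ and $Z(K)=\xi^TB\xi-\E[\xi^TB\xi]$. By It\^o's product formula,
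\[
Z(K)=I(K)+J(D_K),\qquad I(K)=2\int_\R H_x\,dL_x,\qquad H_x=\int_{(-\infty,x)}K(x,y)\,dL_y .
\]
Since $\E H_x=0$, the variable $I(K)$ is orthogonal to $J(h)$ for $h\in L^2$. Hence
\begin{align}\label{variance}
\E Z(K)^2=2\sigma^4\|K\|_2^2+\kappa_4\|D_K\|_2^2\in[0,\infty].
\end{align}

Define $\Lambda_n:\R^n\to L^2(\R)$ by $\Lambda_na=\sum_ta_t\varphi(t-\cdot)$, and let $K_n=\Lambda_nT_n(g)\Lambda_n^*$. Then $Q_n-\E Q_n=Z(K_n)$ and $D_{K_n}=D_n$. If primes refer to a second pair $(\varphi',g')$, Parseval's identity gives $\Lambda_n^*\Lambda_n'=T_n(c)$ with $c=\int_0^1\Phi(u,\cdot)\overline{\Phi'(u,\cdot)}\,du$. Therefore
\begin{align}\label{inner}
\langle K_n,K_n'\rangle=\tr\big[T_n(g)T_n(c)T_n(g')T_n(\bar c)\big],\qquad \|K_n\|_2^2=V_n .
\end{align}

\section{Further results and examples}\label{results}
We will use the trace condition of \cite{GS90} and a domination condition on the kernel:
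\begin{enumerate}
\item[(T)] $fg\in L^2$ and $V_n/n\to\|fg\|_2^2$.
\item[(W)] There is $w\in L^2([0,1])$ such that $f_u(\lambda)\le w(u)f(\lambda)$ almost everywhere.
\end{enumerate}
Condition (W) holds with $w=1$ if $\varphi$ is constant between grid points, in which case $(X_t)_{t\in\Z}$ is a linear sequence. The first result puts no restriction on the sign of $g$.

\begin{theorem}\label{signed}
\begin{enumerate}[\rm(i)]
\item If {\rm(T)} and {\rm(B)} hold, then the CLT holds.
\item If $\limsup_n\Var(Q_n)/n\le\eta^2<\infty$, then {\rm(T)} and {\rm(B)} hold.
\item Suppose that $\kappa_4=0$ or that {\rm(W)} holds. Then the CLT is equivalent to {\rm(T)}. Moreover, $(Z_n)$ is tight if and only if $V_n=O(n)$, and this implies $fg\in L^2$.
\end{enumerate}
\end{theorem}

The second result makes (T) explicit.

\begin{theorem}\label{trace}
There is an absolute constant $C$ such that, for all real $f,g\in L^1(\T)$ with $f\ge0$,
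\begin{align}\label{upper}
\limsup_{n\to\infty}V_n(f,g)/n\le C\limsup_{\delta\downarrow0}\big\|A_\delta f\,A_\delta|g|\big\|_2^2,
\end{align}
and, if $g\ge0$,
\begin{align}\label{lower}
\limsup_{\delta\downarrow0}\|A_\delta f\,A_\delta g\|_2^2\le C\limsup_{n\to\infty}V_n(f,g)/n .
\end{align}
Condition {\rm(A)} implies {\rm(T)}, and the two are equivalent if $g\ge0$.
\end{theorem}

The third result gives necessity without any assumption on $\varphi$.

\begin{theorem}\label{necessity}
Let $g\ge0$. If the CLT holds, then {\rm(T)} and {\rm(B)} hold. Furthermore, $(Z_n)$ is tight if and only if $\limsup_{\delta\downarrow0}\|A_\delta f\,A_\delta g\|_2<\infty$ and, in case $\kappa_4>0$, also $\sup_n\Psi(D_n/\sqrt n)<\infty$.
\end{theorem}

Theorem~\ref{main} is an immediate consequence of Theorems~\ref{signed}(i), \ref{trace} and \ref{necessity}. Condition (B) can also be verified by means of local averages.

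\begin{proposition}\label{lindeberg}
Condition {\rm(B)} holds if the functions $u\mapsto(\int_\T f_u\,A_\delta|g|\,dm)^2$, $0<\delta\le\pi$, are uniformly integrable on $[0,1]$.
\end{proposition}

We can now say exactly when a finite limit variance suffices. Write $\langle h\rangle_I$ for the mean of $h$ over an arc $I\subseteq\T$.

\begin{corollary}\label{weights}
Suppose that $\kappa_4=0$ or that {\rm(W)} holds. Then the CLT holds for every even $g\in L^1$ with $fg\in L^2$ if and only if
\begin{align}\label{muck}
\sup_I\ \langle f\rangle_I^2\,\min\big\{m(I)^{-1},\langle f^{-2}\rangle_I\big\}<\infty .
\end{align}
\end{corollary}

Condition \eqref{muck} holds for all weights in the Muckenhoupt class $A_{3/2}$, and for $f\asymp|\lambda|^{-a}$ with any $a<1$. As we recall it, the sufficient condition of \cite{SG} is also of Muckenhoupt type, so it may overlap with the ``if'' part in the Gaussian case.

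\begin{remark}
Let $\gamma(t)=\int e^{it\lambda}f\,dm$ and $\bar G(u)=\sum_{t,s\in\Z}|b(t-s)\varphi(u+t)\varphi(u+s)|$. The CLT holds if $|b|*|\gamma|\in\ell^2$ and $\bar G\in L^2([0,1])$. Indeed, apart from trivial cases we then have $b,\gamma\in\ell^2$, and $b*\gamma$ is the sequence of Fourier coefficients of $fg$. The ratio $V_n/n$ is the sum of $\gamma(t_1)b(t_2)\gamma(t_3)b(t_4)$ over $t_1+\dots+t_4=0$, with weights in $[0,1]$ that tend to one. So (T) follows by dominated convergence. The bounds $|D_n(k-u)|\le\bar G(u)$ and $\sum_{k\in\Z}|D_n(k-u)|\le n\bar G(u)$ give (B). Thus the most general result on $Q_n$ in \cite{NP}, their Theorem~3.5, remains true without its assumption (i).
\end{remark}

\begin{example}\label{fractional}
Let $\varphi(t)=(t_+^d-(t-1)_+^d)/\Gamma(1+d)$ with $d\in(0,1/2)$, so that $X$ is a fractional L\'evy noise. Its covariances are those of a fractional Gaussian noise, whence $f\asymp|\lambda|^{-2d}$. The proof of Theorem~\ref{explicit}(ii) gives $f_u\le C|\lambda|^{-2d}$, so (W) holds. Consequently, for $g$ of arbitrary sign,
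\[
\text{the CLT holds}\iff(Z_n)\text{ is tight}\iff\int_\T g(\lambda)^2|\lambda|^{-4d}\,d\lambda<\infty .
\]
This includes functions $g=O(|\lambda|^{2d}(1+|\log|\lambda||))$, as in the Whittle score.
\end{example}

\begin{example}
Condition (A) does not follow from $\eta^2<\infty$ (compare \cite{GS05}). Let $L$ be a Brownian motion and take
\[
f(\lambda)=(|\lambda|-1)^{-1/4}\one_{\{1<|\lambda|<2\}},\qquad g(\lambda)=1+(1-|\lambda|)^{-a}\one_{\{|\lambda|<1\}}.
\]
Then $fg=f\in L^2$. The product $A_\delta f\,A_\delta(g-1)$ vanishes outside the $\delta$-neighborhoods of $\pm1$, and there it has size $\delta^{-1/4-a}$. So the CLT holds for $a<1/4$. For $a=1/4$ it fails although $(Z_n)$ is tight, and for $1/4<a<1$ the sequence is not tight.
\end{example}

\begin{example}
Condition (B) does not follow from (A) and $\eta^2<\infty$. Let $F$ be the set of $\lambda$ with $|\lambda|\in\bigcup_{k\ge1}[(2k+1)^{-1/2},(2k)^{-1/2}]$. Take $g=\one_F$ and $\Phi(u,\lambda)=w(u)^{1/2}\one_{F^c}(\lambda)$, where $w\ge0$ and $\int_0^1w=1$. Then $f$ and $g$ are bounded, so (A) holds, and $\eta^2=0$. We have $D_n(k-u)=w(u)e_n(k)$, where $e_n(k)\ge0$ does not depend on $w$, and
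\[
\sum_{k\in\Z}e_n(k)=\int_F\int_{F^c}\Big|\sum_{t=1}^ne^{it(\lambda-\mu)}\Big|^2m(d\mu)\,m(d\lambda)\ge cn^{2/3}.
\]
The last bound holds because about $n^{2/3}$ endpoints of $F$ separate intervals longer than $1/n$. Choose $t_n$ so that the terms with $e_n(k)\ge\sqrt n/t_n$ carry half of the sum. Then choose $w$ with $\int_{\{w\ge t_n\}}w\ge n^{-1/7}$ for infinitely many $n$. For these $n$ we have $\Psi(D_n/\sqrt n)\ge cn^{1/42}/2$. So $(Z_n)$ is not tight for any $L$ with jumps.
\end{example}

\section{Proofs}\label{proofs}
Throughout we write $\theta_M(y)=(-M)\vee(y\wedge M)$ and $G_n(x)=G(-x)\one_{(0,n]}(x)$, and we use the symmetric sets $E=E_N=\{f\le N,\ |g|\le N\}$. A pair $(\varphi,g)$ is called \emph{elementary} if $\varphi$ is bounded with compact support and $g$ is a trigonometric polynomial. Primes and superscripts on $f,G,K_n,\dots$ indicate the pair to which they belong.

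\begin{lemma}\label{approx}
\begin{enumerate}[\rm(a)]
\item $\liminf_nV_n/n\ge\|fg\|_2^2$, where the right-hand side may be infinite.
\item If $fg\in L^2$, there are elementary pairs $(\varphi^j,g^j)$ with $\varphi^j\to\varphi$ in $L^2$, $g^j\to g$ in $L^1$, $G^j\to G$ in $L^1$ and $\|f^jg^j\|_2\to\|fg\|_2$. Under {\rm(T)} they can be chosen so that $\lim_j\limsup_n\|K_n-K_n^j\|_2^2/n=0$.
\item If $V_n=O(n)$, then $\|D_n-G_n\|_1=o(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi'$ be the real kernel with $\Phi'=\Phi\one_E$, and let $g'=g\one_E$. In \eqref{inner} we then have $c=f'=f\one_E$. By \eqref{avram}, both $\langle K_n,K_n'\rangle/n$ and $\|K_n'\|_2^2/n$ tend to $\|fg\one_E\|_2^2$. Hence
\begin{align}\label{pyth}
\|K_n-K_n'\|_2^2/n=V_n/n-\|fg\one_E\|_2^2+o(1).
\end{align}
Letting $N\to\infty$ proves (a).

If $fg\in L^2$, then $(\varphi',g')$ has the convergence properties in (b) as $N\to\infty$. It remains to approximate this pair for fixed $N$. The function $\Phi'$ is bounded as a map from $\T$ to $\mathcal H=L^2([0,1])$. Taking Fej\'er means and truncating their finitely many coefficients, we find bounded real kernels $\varphi''$ of compact support with $\Phi''\to\Phi'$ in $L^4(\T;\mathcal H)$. Let $g''$ be Fej\'er means of $g'$, so that $|g''|\le N$ and $g''\to g'$ almost everywhere. Then $f''$ and $c''=\int_0^1\Phi'\overline{\Phi''}\,du$ tend to $f'$ in $L^2$, and $G''\to G'$ in $L^1$. By \eqref{avram} and \eqref{inner},
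\[
\lim_{n\to\infty}\|K_n'-K_n''\|_2^2/n=\int_\T\big((f'g')^2-2g'g''|c''|^2+(f''g'')^2\big)\,dm,
\]
and this tends to zero. A diagonal choice proves (b).

For (c), note that $fg\in L^2$ by (a), and write
\[
B_n:=K_n-K_n^j=(\Lambda_n-\Lambda_n^j)T_n(g)\Lambda_n^*+\Lambda_n^jT_n(g-g^j)\Lambda_n^*+\Lambda_n^jT_n(g^j)(\Lambda_n-\Lambda_n^j)^* .
\]
Since $\|\Lambda_n\|_{S_2}=\sqrt n\|\varphi\|_2$ and $\|T_n(h)\|_{S_1}\le n\|h\|_1$, H\"older's inequality gives $\|B_n\|_{S_{1/2}}\le\varepsilon_jn^2$ with $\varepsilon_j\to0$. Also $\limsup_n\|B_n\|_{S_2}/\sqrt n\le C$ with $C$ independent of $j$. Thus, for large $n$,
\[
\|D_n-D_n^j\|_1\le\|B_n\|_{S_1}\le\|B_n\|_{S_{1/2}}^{1/3}\|B_n\|_{S_2}^{2/3}\le C\varepsilon_j^{1/3}n .
\]
For fixed $j$ the functions $D_n^j$ and $G_n^j$ are uniformly bounded, and they agree outside intervals of bounded length around $0$ and $n$. Finally, $\|G_n^j-G_n\|_1=n\|G^j-G\|_1$. Let $n\to\infty$ and then $j\to\infty$.
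\end{proof}

For $K\in\mathcal K$ put $r_K(x)=\int K(x,y)^2\,dy$.

\begin{lemma}\label{ui}
Let $\mathcal F\subseteq\mathcal K$ be bounded in $L^2$. If $\kappa_4>0$, assume also that $\|K\|_4$, $\|r_K\|_2$ and $\|D_K\|_2$ are bounded on $\mathcal F$ and that $\sup_{K\in\mathcal F}\int_{\{|D_K|>a\}}D_K^2\to0$ as $a\to\infty$. Then $\{Z(K)^2:K\in\mathcal F\}$ is uniformly integrable.
\end{lemma}

\begin{proof}
The inequalities of Burkholder and Kunita \cite[Section~4.4]{App} give
\[
\E I(K)^4\le C\,\E\Big(\int H_x^2\,dx\Big)^2+C\kappa_4\int\E H_x^4\,dx .
\]
The fourth joint cumulant of the integrals $\int h_i\,dL$ is $\kappa_4\int h_1h_2h_3h_4$ \cite[Lemma~4.1]{NP}. Hence
\[
\E[H_x^2H_{x'}^2]\le3\sigma^4r_K(x)r_K(x')+\kappa_4\int K(x,y)^2K(x',y)^2\,dy .
\]
It follows that $\E I(K)^4\le C\|K\|_2^4+C\kappa_4(\|r_K\|_2^2+\|K\|_4^4)$, which is bounded. In $J(D_K)$, discard the set $\{|D_K|>a\}$ and the jumps of size greater than $a$. The resulting error in $L^2(\mathbb P)$ is uniformly small for large $a$. What remains has fourth moment at most $3\kappa_4^2\|D_K\|_2^4+a^6\kappa_4\|D_K\|_2^2$.
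\end{proof}

\begin{lemma}\label{split}
Let $\eta^2<\infty$, $\tau\in(0,\infty]$ and $\Omega_n=\{|D_n|\le\tau\sqrt n\}$. Suppose that
\[
\limsup_{n\to\infty}\frac1n\Big(2\sigma^4V_n+\kappa_4\int_{\Omega_n}D_n^2\Big)\le\eta^2 .
\]
Then {\rm(T)} holds. If $\kappa_4>0$, then also $\lim_{M\to\infty}\limsup_nn^{-1}\int_{\Omega_n\cap\{|D_n|>M\}}D_n^2=0$.
\end{lemma}

\begin{proof}
For $\kappa_4=0$ use Lemma~\ref{approx}(a). Let $\kappa_4>0$. Since $V_n=O(n)$, Lemma~\ref{approx}(c) applies. In particular $\|D_n\|_1=O(n)$, so $\Omega_n^c$ has measure $O(\sqrt n)$. As $\theta_M^2$ is bounded and Lipschitz, we get
\[
\frac1n\int_{\Omega_n}\theta_M(D_n)^2\to\|\theta_M(G)\|_2^2 .
\]
Hence $\liminf_nn^{-1}\int_{\Omega_n}D_n^2\ge\|G\|_2^2$. Together with Lemma~\ref{approx}(a) and the assumption, this forces (T) and $n^{-1}\int_{\Omega_n}D_n^2\to\|G\|_2^2$. The last claim follows from $y^2\one_{\{|y|>2M\}}\le\frac43(y^2-\theta_M(y)^2)$.
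\end{proof}

\begin{proof}[Proof of Theorem~\ref{signed}]
(i) Suppose first that $\kappa_4>0$, and let $\varepsilon_M$ be the upper limit over $n$ in (B). By Lemma~\ref{approx}(c),
\begin{align}\label{trunc}
\|\theta_M(D_n)-\theta_M(G_n)\|_2^2\le2M\|D_n-G_n\|_1=o(n).
\end{align}
For $M<M'\le\sqrt n$ we have $(\theta_{M'}(y)-\theta_M(y))^2/n\le\psi(y/\sqrt n)\one_{\{|y|>M\}}$. With \eqref{trunc} this gives $\|\theta_{M'}(G)-\theta_M(G)\|_2^2\le\varepsilon_M$. So $G\in L^2$ and $\|G-\theta_M(G)\|_2^2\le\varepsilon_M$. Applying \eqref{orlicz} to $(D_n-\theta_M(D_n))/\sqrt n$, we obtain
\[
\limsup_{n\to\infty}\|D_n-G_n\|_*/\sqrt n\le\varepsilon_M+2\varepsilon_M^{1/2}.
\]
Hence $\E|J(D_n)-J(G_n)|=o(\sqrt n)$. This is trivially true if $\kappa_4=0$, since then $J=0$. In both cases $\eta^2<\infty$, and by Lemma~\ref{approx}(b),
\[
\lim_{j\to\infty}\limsup_{n\to\infty}\E\big|Z_n-n^{-1/2}\big(I(K_n^j)+J(G_n)\big)\big|=0 .
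\]

Let $k^j$ be the symmetrization of $\sum_sb^j(s)\varphi^j(-x)\varphi^j(s-y)$. Then $K_n^j$ differs from $\sum_{t=1}^nk^j(x-t,y-t)$ by a kernel whose $L^2$ norm is bounded in $n$. Up to an error bounded in $L^2(\mathbb P)$, the variable $I(K_n^j)+J(G_n)$ is therefore a partial sum of a centered, square integrable, finitely dependent stationary sequence. Its variance divided by $n$ tends to $\eta_j^2=2\sigma^4\|f^jg^j\|_2^2+\kappa_4\|G\|_2^2$, and $\eta_j^2\to\eta^2$. The central limit theorem for finitely dependent sequences and the usual approximation argument \cite[Theorem~6.4.2 and Proposition~6.3.9]{BD} complete the proof of (i).

(ii) This is \eqref{variance} and Lemma~\ref{split} with $\tau=\infty$.

(iii) Assume (W), and put $a_n(\lambda,\mu)=\sum_{t,s=1}^nb(t-s)e^{it\lambda+is\mu}$. For all $u,u'$ in a subset of $[0,1]$ of full measure, Parseval's identity gives
\begin{align}\label{fibre}
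\sum_{k,l\in\Z}K_n(k-u,l-u')^2=\iint f_u(\lambda)f_{u'}(\mu)|a_n(\lambda,\mu)|^2\,m(d\lambda)\,m(d\mu).
\end{align}
Integration over $u,u'$ shows that $V_n=\iint f(\lambda)f(\mu)|a_n|^2$. So \eqref{fibre} is at most $w(u)w(u')V_n$, and its integral over $u'$ is at most $w(u)V_n$. For $K=K_n/\sqrt{V_n}$ with $V_n>0$ it follows that
\[
\|K\|_4^4\le\|w\|_2^4,\qquad\|r_K\|_2\le\|w\|_2,\qquad\sum_kD_K(k-u)^2\le w(u)^2 .
\]
The last bound also gives $\int_{\{|D_K|>a\}}D_K^2\le\int_{\{w>a\}}w^2$. By Lemma~\ref{ui}, the variables $(Q_n-\E Q_n)^2/V_n$ are uniformly integrable. The same lemma gives this when $\kappa_4=0$.

These variables have bounded means, which are at least $2\sigma^4$ by \eqref{variance}. So no subsequence tends to zero in probability. Hence $(Z_n)$ is tight if and only if $V_n=O(n)$, and then $fg\in L^2$ by Lemma~\ref{approx}(a). If the CLT holds, then $(Z_n^2)$ is uniformly integrable. Thus $\Var(Q_n)/n\to\eta^2$, and (T) follows from (ii).

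It remains to show that (T) and (W) imply (B). Let $(\varphi',g')$ be as in \eqref{pyth}. Identity \eqref{fibre} holds for $K_n-K_n'$ with $a_n$ replaced by $a_n-\one_{E\times E}\,a_n'$. Therefore
\[
\limsup_{n\to\infty}\|D_n-D_n'\|_2^2/n\le\|w\|_2^2\,\|fg\one_{E^c}\|_2^2 .
\]
Next, $|D_n'(k-u)|\le N\sum_{t=1}^n\varphi'(u+t-k)^2$ and $\sum_{s\in\Z}\varphi'(u+s)^2\le Nw(u)$. So $|D_n'(k-u)|\le N^2w(u)$ and $\sum_k|D_n'(k-u)|\le nN^2w(u)$, which gives
\[
\frac1n\int_{\{|D_n'|>M\}}(D_n')^2\le N^4\int_{\{N^2w>M\}}w^2 .
\]
Now use $y^2\one_{\{|y|>2M\}}\le4(y')^2\one_{\{|y'|>M\}}+4(y-y')^2$, and let $n$, $M$ and $N$ tend to infinity in this order.
\end{proof}

The next two proofs use a dyadic decomposition of the Dirichlet kernel $p_n(x)=\sum_{t=1}^ne^{itx}$. Let $\delta_j=\pi2^{-j}$ and $\chi_j=2^j\one_{\{|x|\le\delta_j\}}$, so that $A_{\delta_j}h=\chi_j*h$. Define $j_n$ by $n\le2^{j_n}<2n$. We have $|p_n(x)|\le\min\{n,\pi/|x|\}$. Restricting $p_n$ to the sets $\{\delta_{j+1}<|x|\le\delta_j\}$, $j<j_n$, and $\{|x|\le\delta_{j_n}\}$ therefore gives
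\begin{align}\label{dyadic}
p_n=\sum_{j=0}^{j_n}p_{n,j},\qquad|p_{n,j}|\le2\chi_j .
\end{align}

\begin{proof}[Proof of Theorem~\ref{trace}]
With $x_5=x_1$ we have
\begin{align}\label{cycle}
V_n(f,g)=\int_{\T^4}f(x_1)g(x_2)f(x_3)g(x_4)\prod_{i=1}^4p_n(x_{i+1}-x_i)\,dm^4 .
\end{align}

\emph{The upper bound.} For a bounded even function $a\ge0$, let $\mathcal N(a)^4$ be this integral with $g$ and $p_n$ replaced by $|g|$ and $a$. Then $\mathcal N(a)$ is the $S_4$ norm of the operator on $L^2(\T)$ with kernel $f(x)^{1/2}a(x-y)|g(y)|^{1/2}$. So $\mathcal N$ is subadditive, and it is clearly increasing. By \eqref{dyadic},
\[
V_n^{1/4}\le2\sum_{j=0}^{j_n}\mathcal N(\chi_j).
\]
Let $j\ge2$. If $\prod_i\chi_j(x_{i+1}-x_i)\ne0$, then all $x_i$ are within $2\delta_j$ of $x_1$. Every $z$ within $2\delta_j$ of $x_1$ is then within $\delta_{j-2}$ of all $x_i$. Hence
\[
\prod_{i=1}^4\chi_j(x_{i+1}-x_i)\le2^{j+7}\int_\T\prod_{i=1}^4\chi_{j-2}(z-x_i)\,m(dz).
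\]
Consequently $\mathcal N(\chi_j)^4\le2^{j+7}\|A_{\delta_{j-2}}f\,A_{\delta_{j-2}}|g|\|_2^2$. Since $\sum_{j\le j_n}2^{j/4}\le Cn^{1/4}$, and any fixed number of terms is negligible, \eqref{upper} follows.

\emph{The lower bound.} Let $g\ge0$. For $f_1,f_2\ge0$ the number $\tr[T_n(f_1)\cdot T_n(g)T_n(f_2)T_n(g)]$ is the trace of a product of two non-negative definite matrices. Therefore
\begin{align}\label{super}
V_n(f_1+f_2,g)\ge V_n(f_1,g)+V_n(f_2,g),
\end{align}
and by symmetry the same holds in the second argument. Given a small $\delta$, put $n=\lfloor\pi/(2\delta)\rfloor$ and $I=[z-\delta,z+\delta]$. We have $p_n(x)=e^{i(n+1)x/2}\sin(nx/2)/\sin(x/2)$. The phases cancel in \eqref{cycle}, and the ratio of sines is at least $2n/\pi$ for $|x|\le2\delta$. Thus
\[
V_n(f\one_I,g\one_I)\ge(2n\delta/\pi^2)^4\big(A_\delta f(z)\,A_\delta g(z)\big)^2 .
\]
The $2n$ arcs $I+2k\delta$, $1\le k\le2n$, do not overlap. Sum over them using \eqref{super} in both arguments, and average over $z$. This gives
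\[
V_n(f,g)\ge2n(2n\delta/\pi^2)^4\|A_\delta f\,A_\delta g\|_2^2 .
\]
As $2n\delta\to\pi$, we obtain \eqref{lower}.

\emph{{\rm(A)} implies {\rm(T)}.} Write $f=f'+f''$ and $g=g'+g''$ with $f'=f\one_E$ and $g'=g\one_E$. By Lebesgue's differentiation theorem the limit in (A) is $f|g|$, so $fg\in L^2$. By generalized dominated convergence, (A) persists when $f$ and $|g|$ are decreased. Hence \eqref{upper} shows that the upper limits of $V_n(f'',g')/n$ and $V_n(f,g'')/n$ are at most $C\varepsilon_N^2$, where $\varepsilon_N=\|fg\one_{E^c}\|_2\to0$. Moreover,
\[
V_n(f,g')=V_n(f',g')+2\tr[T_n(f'')T_n(g')T_n(f')T_n(g')]+V_n(f'',g'),
\]
and by \eqref{avram} the first two terms sum to $n\|fg\one_E\|_2^2+o(n)$. Since $V_n(f,g)^{1/2}=\|T_n(f)^{1/2}T_n(g)T_n(f)^{1/2}\|_{S_2}$ is a seminorm in $g$, we conclude that
\[
\limsup_{n\to\infty}(V_n(f,g)/n)^{1/2}\le\|fg\|_2+C\varepsilon_N .
\]
The matching lower bound is Lemma~\ref{approx}(a). (Alternatively, for $f,g$ that need not be even, apply the Cauchy--Schwarz inequality to $\tr[T_n(f)^{1/2}T_n(g)T_n(f)^{1/2}\cdot T_n(f)^{1/2}T_n(g')T_n(f)^{1/2}]$, or repeat the proof of that lemma with complex kernels.)

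\emph{{\rm(T)} implies {\rm(A)} when $g\ge0$.} By \eqref{super},
\[
V_n(f,g)\ge V_n(f',g')+V_n(f'',g')+V_n(f,g'').
\]
So (T) and \eqref{avram} give $\limsup_n(V_n(f'',g')+V_n(f,g''))/n\le\varepsilon_N^2$. Now write
\[
A_\delta f\,A_\delta g=A_\delta f'\,A_\delta g'+A_\delta f''\,A_\delta g'+A_\delta f\,A_\delta g'' .
\]
The first term tends boundedly to $fg\one_E$. By \eqref{lower}, the $L^2$ norms of the other two have upper limits at most $C\varepsilon_N$. Hence $\limsup_{\delta\downarrow0}\|A_\delta f\,A_\delta g-fg\|_2\le C\varepsilon_N$ for every $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lindeberg}]
Put $\Gamma_j(u)=\int f_u\,A_{\delta_j}|g|\,dm=\int|g|\,(\chi_j*f_u)\,dm$. For $k\in\Z$,
\[
D_n(k-u)=\int_\T g(\lambda)\Big|\int_\T p_n(\mu-\lambda)\Phi(u,\mu)e^{-ik\mu}\,m(d\mu)\Big|^2m(d\lambda).
\]
Let $y_{j,k}\ge0$ be the square root of this expression with $g$ and $p_n$ replaced by $|g|$ and $p_{n,j}$. Then $|D_n(k-u)|^{1/2}\le\sum_jy_{j,k}$. By \eqref{dyadic}, Jensen's inequality gives $y_{j,k}^2\le4\Gamma_j(u)$, and Parseval's identity gives $\sum_ky_{j,k}^2\le4\cdot2^j\Gamma_j(u)$. The triangle inequality in $\ell^{2p}$ now yields, for $p=2,3$,
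\[
\Big(\frac1n\sum_k|D_n(k-u)|^p\Big)^{1/(2p)}\le\Theta_n(u):=C\sum_{j=0}^{j_n}2^{(j-j_n)/6}\,\Gamma_j(u)^{1/2}.
\]
Since $\Theta_n^4\le C\sum_j2^{(j-j_n)/6}\Gamma_j^2$, the sequence $(\Theta_n^4)$ is uniformly integrable. For every $a>0$,
\[
\frac1n\int_{\{|D_n|>M\}}D_n^2\le\int_0^1\min\{\Theta_n^4,\Theta_n^6/M\}\,du\le\int_{\{\Theta_n>a\}}\Theta_n^4\,du+\frac{a^6}M,
\]
and (B) follows.
\end{proof}

For the necessity part we must pass from convergence in distribution to bounds on moments. When $L$ has jumps, higher moments of $Z(K)$ are not controlled by its variance, so we use positivity instead. Put $s(K)=\|K\|_2+\|D_K\|_*$.

\begin{lemma}\label{positive}
Let $\kappa_4>0$. Let $P_n(x,y)=v_n(x)^Tv_n(y)$ be kernels in $\mathcal K$, with diagonals $h_n=|v_n|^2$.
\begin{enumerate}[\rm(a)]
\item The sequence $(Z(P_n))$ is tight if and only if $\sup_ns(P_n)<\infty$.
\item Suppose that $Z(P_n)$ converges in distribution to a centered, square integrable variable $Y$. Then $\lim_{\tau\to\infty}\limsup_n\int_{\{h_n>\tau\}}h_n=0$, and for every $\tau\ge1$,
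\begin{align}\label{moment}
\limsup_{n\to\infty}\Big(2\sigma^4\|P_n\|_2^2+\kappa_4\int_{\{h_n\le\tau\}}h_n^2\Big)\le\E Y^2 .
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove (b) assuming $\sup_ns(P_n)<\infty$. Put $R_{n,\tau}=\{h_n>\tau\}$ and $\ell_n(\tau)=\int_{R_{n,\tau}}h_n$. By \eqref{orlicz}, for $\tau\ge1$ we have $\ell_n(\tau)\le C$ and $\int_{\{h_n\le\tau\}}h_n^2\le C\tau$, and $R_{n,\tau}$ has measure at most $C/\tau$.

Let $\ell=\lim_\tau\limsup_n\ell_n(\tau)$, and choose $n_k\uparrow\infty$ with $\ell_{n_k}(k)\to\ell$. Write
\[
Z(P_{n_k})=W_k+U_k-\sigma_\nu^2\ell_{n_k}(k),
\]
where
\[
W_k=I(P_{n_k})+J\big(h_{n_k}\one_{\{h_{n_k}\le k\}}\big),\qquad U_k=\sum_{x\in R_{n_k,k}}h_{n_k}(x)(L_x-L_{x-})^2 .
\]
For $a,\varepsilon>0$, separating the jumps of size greater than $a$ gives
\[
\mathbb P(U_k>\varepsilon)\le\frac Ck\,\nu(|z|>a)+\frac C\varepsilon\int_{|z|\le a}z^2\,\nu(dz).
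\]
So $U_k\to0$ in probability, and $W_k$ converges in distribution to $Y+\sigma_\nu^2\ell$. For fixed $\tau$ and $k\ge\tau$, the variable $W_k$ is the sum of a term bounded in $L^2(\mathbb P)$ and a term with $L^1(\mathbb P)$ norm at most $2\sigma^2(\ell_{n_k}(\tau)-\ell_{n_k}(k))$. The upper limit in $k$ of this bound tends to zero as $\tau\to\infty$. Hence $(W_k)$ is uniformly integrable. Since $\E W_k=\E Y=0$ and $\sigma_\nu^2>0$, we get $\ell=0$. The same splitting now shows that $(Z(P_n))$ is uniformly integrable.

Let $P_n^\tau$ be the kernel obtained by setting $v_n=0$ on $R_{n,\tau}$. Integrals with respect to $L$ over disjoint sets are independent and centered, so
\[
Z(P_n^\tau)=\E\Big[Z(P_n)\,\Big|\,\int_{R_{n,\tau}^c}v_n\,dL\Big].
\]
The matrices $C_n=\int v_nv_n^T\,dx$ and $C_n^\tau=\int_{R_{n,\tau}^c}v_nv_n^T\,dx$ have Hilbert--Schmidt norms $\|P_n\|_2$ and $\|P_n^\tau\|_2$. Their difference is non-negative definite with trace $\ell_n(\tau)$. Thus
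\begin{align}\label{cut}
\|P_n\|_2\le\|P_n^\tau\|_2+\ell_n(\tau).
\end{align}
Moreover $|P_n^\tau|\le\tau$, and $r_{P_n^\tau}=\one_{R_{n,\tau}^c}v_n^TC_n^\tau v_n\le\tau\|P_n\|_2$. By Lemma~\ref{ui}, the sequence $(Z(P_n^\tau)^2)_n$ is uniformly integrable for fixed $\tau$.

Let $\phi_a(y)=y^2$ for $|y|\le a$ and $\phi_a(y)=2a|y|-a^2$ otherwise. This function is convex and grows linearly, so Jensen's inequality gives
\[
\limsup_{n\to\infty}\E\phi_a(Z(P_n^\tau))\le\lim_{n\to\infty}\E\phi_a(Z(P_n))=\E\phi_a(Y)\le\E Y^2 .
\]
Letting $a\to\infty$ and using \eqref{variance}, we obtain \eqref{moment} with $P_n^\tau$ in place of $P_n$. The integral in \eqref{moment} increases with $\tau$. So \eqref{moment} itself follows by applying this bound at a level $\tau'\ge\tau$, using \eqref{cut}, and letting $\tau'\to\infty$.

We turn to (a). One direction follows from $\E|Z(K)|\le Cs(K)$. Suppose that $(Z(P_n))$ is tight but $s(P_n)\to\infty$ along a subsequence. Along it the kernels $\tilde P_n=P_n/s(P_n)$ satisfy $s(\tilde P_n)=1$ and $Z(\tilde P_n)\to0$ in probability. The case of (b) just proved, with $Y=0$, gives $s(\tilde P_n)\to0$, a contradiction. This proves (a), and it removes the extra assumption in (b).
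\end{proof}

\begin{proof}[Proof of Theorem~\ref{necessity}]
If $\kappa_4=0$, use Theorem~\ref{signed}(iii) together with \eqref{upper} and \eqref{lower}. Let $\kappa_4>0$. Since $T_n(g)$ is non-negative definite, Lemma~\ref{positive} applies to $P_n=K_n/\sqrt n$. Part (a), with \eqref{orlicz}, \eqref{upper} and \eqref{lower}, gives the criterion for tightness.

If the CLT holds, then \eqref{moment} is the assumption of Lemma~\ref{split} for each $\tau\ge1$. So (T) holds. Moreover,
\[
\int_{\{D_n>M\}}\psi(D_n/\sqrt n)\le\frac1n\int_{\{M<D_n\le\tau\sqrt n\}}D_n^2+\frac1{\sqrt n}\int_{\{D_n>\tau\sqrt n\}}D_n .
\]
Let $n$, $M$ and $\tau$ tend to infinity in this order. The first term vanishes by Lemma~\ref{split} and the second by Lemma~\ref{positive}(b). This is (B).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{weights}]
Assume \eqref{muck}, and let $I=[\lambda-\delta,\lambda+\delta]$. If $\langle f\rangle_I^2\langle f^{-2}\rangle_I\le C$, the Cauchy--Schwarz inequality gives $\langle f\rangle_I^2\langle|g|\rangle_I^2\le C\langle f^2g^2\rangle_I$. Otherwise $\langle f\rangle_I^2\le Cm(I)$, and then $\langle f\rangle_I^2\langle|g|\rangle_I^2\le C\|g\|_1\langle|g|\rangle_I$. Thus
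\begin{align}\label{majorant}
(A_\delta f\,A_\delta|g|)^2\le CA_\delta\big(f^2g^2+\|g\|_1|g|\big).
\end{align}
The right-hand side converges in $L^1$ when $fg\in L^2$. So (A) holds by generalized dominated convergence, and the CLT follows from Theorems~\ref{trace} and \ref{signed}(iii).

Conversely, suppose that the CLT holds for all $g$ in the Banach space of even functions with $\|g\|_1+\|fg\|_2<\infty$. Theorem~\ref{main}, applied to $|g|$, and the uniform boundedness principle give
\[
\|A_\delta f\,A_\delta g\|_2\le C(\|g\|_1+\|fg\|_2),\qquad0<\delta\le\pi .
\]
As $f$ is even, this extends to all $g\ge0$ by considering $g(\lambda)+g(-\lambda)$. Let $I$ be an arc of length $\delta\le\pi$, and take $g=(f+\varepsilon)^{-2}\one_I$ and $a=\langle g\rangle_I$. On $I$ we have $A_\delta f\ge\langle f\rangle_I/2$ and $A_\delta g\ge a/2$. Also $\|g\|_1=am(I)$ and $\|fg\|_2^2\le am(I)$. Hence $\langle f\rangle_I\le C(m(I)^{1/2}+a^{-1/2})$. Letting $\varepsilon\downarrow0$ gives the bound in \eqref{muck} for such arcs. For longer arcs it is trivial.
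\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
(i) Let $\alpha'$ and $\beta'$ be the conjugate exponents of $\alpha$ and $\beta$. Put $p=\alpha'/2$ and $q=\beta'$, so that $1/p+1/q=1/2$. The exponent conjugate to $\rho$ is $2\beta$. By the Hausdorff--Young and Minkowski inequalities, $g\in L^q$ and
\[
\|f\|_p\le\int_0^1\|\varphi(u+\cdot)\|_{\ell^\alpha}^2\,du<\infty,\qquad\|f_u\|_\beta\le\|\varphi(u+\cdot)\|_{\ell^\rho}^2 .
\]
If $p,q<\infty$, then $A_\delta f\to f$ in $L^p$ and $A_\delta|g|\to|g|$ in $L^q$, which gives (A). If one exponent is infinite, one factor converges in $L^2$ and the other boundedly, so (A) holds again. Finally, $\int f_u\,A_\delta|g|\,dm\le\|g\|_q\|f_u\|_\beta$, and this is square integrable in $u$. So (B) holds by Proposition~\ref{lindeberg}, and Theorem~\ref{main} applies.

(ii) Let $0<|\lambda|\le\pi$, $N=\lceil1/|\lambda|\rceil$ and $u\in[0,1]$. The terms of $\Phi(u,\lambda)$ with $|s|\le N$ contribute at most $CN^d$. By summation by parts, the others contribute at most $C|\lambda|^{-1}N^{d-1}$. Hence $f_u\le Ch$ and $f\le Ch$, where $h(\lambda)=|\lambda|^{-2d}$.

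The function $h$ satisfies \eqref{muck}, and $hg\in L^2$. So \eqref{majorant} gives (A) for $h$, and therefore for $f$. Since $A_\delta h\le Ch$, we also have
\[
\int_\T f_u\,A_\delta|g|\,dm\le C\int_\T|g|\,A_\delta h\,dm\le C\int_\T|g|h\,dm<\infty
\]
uniformly in $u$ and $\delta$. Proposition~\ref{lindeberg} gives (B), and the result follows from Theorem~\ref{main}.
\end{proof}

\end{document}
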